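\documentclass{amsart}
\usepackage{amssymb}

\title[Critical heights on $\operatorname{Per}_n(\lambda)$]{Critical heights of polynomials with a cycle of given multiplier: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P30 (Primary) 37P45 (Secondary)}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\ba}{\mathbf{a}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\polym}[1]{\mathsf{P}_{#1}}
\newcommand{\per}[2]{\operatorname{Per}_{#1}({#2})}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\begin{abstract}
Ingram proved that a polynomial with a cycle of multiplier $\lambda\neq 0$ has two independent critical points of large canonical height, unless its moduli height is bounded linearly in terms of $h(\lambda)$. We give a short proof, with better constants. It rests on applying the trivial upper bound for the canonical height in a coordinate where the periodic point is $0$ and a critical point is $1$.
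\end{abstract}

\maketitle

\section{Introduction}

Post-critically finite polynomials of a given degree have bounded height in moduli space~\cite{pcfpoly}, and so do post-critically finite rational maps outside the flexible Latt\`es families~\cite{bijl}. Epstein asked if the bound for polynomials survives when one critical orbit is allowed to be infinite but a fixed point is required to be parabolic. Ingram~\cite{pern} obtained a positive answer from a quantitative theorem, and the purpose of this note is to give that theorem a simpler proof.

We work over $\Qbar$. Write $h$ for the absolute logarithmic Weil height, $\hat h_f$ for the canonical height of a polynomial $f$, and $\polym{d}$ for the space of affine conjugacy classes of polynomials of degree $d\geq 2$. Fix an ample Weil height $h_{\polym{d}}$ on $\polym{d}$. The locus $\per{n}{\lambda}\subseteq\polym{d}$ consists of those $f$ having a point $P$ of period $n$ with $(f^n)'(P)=\lambda$. By a critical point we mean a root of $f'$. Independence of points is meant in the sense of Baker and DeMarco~\cite{bd}, recalled in Section~\ref{sec:local}.

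\begin{Theorem}[{Ingram~\cite[Theorem~1]{pern}}]\label{th:main}
Given $d\geq 2$ and $n\geq 1$, there are constants $\epsilon>0$, $A$, and $B$ with the following property. If $\lambda\in\Qbar^\times$ and $f\in\per{n}{\lambda}\subseteq\polym{d}$ satisfy
\[h_{\polym{d}}(f)>Ah(\lambda)+B,\]
then there are independent critical points $c_1$, $c_2$ of $f$ with
\[\min\{\hat h_f(c_1),\hat h_f(c_2)\}>\epsilon h_{\polym{d}}(f).\]
\end{Theorem}

Roots of unity have height zero, and points of positive canonical height have infinite orbits, so Epstein's question is answered at once.

\begin{Corollary}[\cite{pern}]
The height $h_{\polym{d}}$ is bounded on the set of polynomials which have a parabolic fixed point but do not have two independent critical points with infinite orbits.
\end{Corollary}

Let us compare the proofs. The argument in~\cite{pern} singles out the places at which a chosen critical point is much smaller than some other one. A case analysis at those places bounds from below the escape rate of an independent critical point (Lemma~7 there). A second estimate shows that those places carry a definite share of the height (Lemma~9), and a further argument passes from $f^n$ to $f$ (Lemma~8). Ingram later sharpened the same scheme over function fields of complex curves~\cite{gaps}.

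We make no division of the places, and never compare the sizes of two critical points locally. Instead we put the periodic point at $0$ and a critical point at $1$. The derivative of the $n$th iterate becomes
\[\lambda(1-z)(1-u_2z)\cdots(1-u_{D-1}z),\qquad D=d^n,\]
where the $u_i$ are ratios of critical points. Each $u_i$ has height at most $H(f)+O(1)$, where $H(f)$ is the sum over all places of the largest critical escape rate. The trivial upper bound for the canonical height of $1$ adds up the heights of the parameters and divides by $D-1$. But there are only $D-2$ of the $u_i$, so no critical point can account for all of $H(f)$ when $h(\lambda)$ is small. Dependent critical points cannot make up the difference, and we arrive at the following inequality, which implies Theorem~\ref{th:main}.

\begin{Theorem}\label{th:ineq}
Let $f\in\per{n}{\lambda}\subseteq\polym{d}$ with $\lambda\in\Qbar^\times$, and let $c_1$ be a critical point of $f$ of largest canonical height. Then
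\[H(f)\leq h(\lambda)+(d^n-1)\sum_{c\not\sim c_1}\hat h_f(c)+C,\]
where the sum is over the distinct critical points independent of $c_1$, and $C\geq 0$ depends only on $d$ and $n$.
\end{Theorem}

For $n=1$, our coefficients $1$ and $d-1$ take the place of $5d-4$ and $5d-9$ in~\cite[Section~3]{pern}. The coefficient $1$ already appears in~\cite{gaps}, which contains a function field analogue of the case in which the sum vanishes.

The new step is Lemma~\ref{lem:rescale}, and its ingredients are familiar. The telescoping estimate behind it is that of Tate and Call--Silverman~\cite{cs}, and was applied to critical points, without the rescaling, in~\cite[Section~3]{pcfpoly}. The coordinate is the one used for cubic polynomials by Zakeri~\cite{zakeri}. The quantity $H$ is the bifurcation height of Favre and Gauthier~\cite{fg}, and its use in passing to an iterate is taken from~\cite{gaps}.

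In Section~\ref{sec:local} we give complete proofs of the two known facts about escape rates that we need. In Section~\ref{sec:global} we prove Lemma~\ref{lem:rescale} and deduce both theorems. We do not revisit the results of~\cite{pern} on algebraic families or on quadratic rational maps.

\section{Local estimates}\label{sec:local}

Let $K$ be a number field, always taken large enough to contain the coefficients and critical points under discussion; no constant will depend on $K$. For each place $v$ of $K$, normalize $|\cdot|_v$ to restrict to a standard absolute value on $\QQ$, extend it to $\Qbar$, and put $n_v=[K_v:\QQ_v]/[K:\QQ]$. For a tuple $\ba$ of elements of $K$ we write
\[\|\ba\|_v=\max_i|a_i|_v,\qquad h(\ba)=\sum_v n_v\log^+\|\ba\|_v,\]
where $\log^+x=\log\max\{1,x\}$.

Any non-constant polynomial $g$ satisfies
\begin{equation}\label{eq:degree}
\log^+|g(w)|_v=\deg(g)\log^+|w|_v+O_{g,v}(1)\qquad(w\in\Qbar),
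\end{equation}
with no error term for all but finitely many $v$. As is standard, it follows for $f\in K[z]$ of degree $d\geq 2$ that the escape rates
\[G_{f,v}(z)=\lim_{k\to\infty}d^{-k}\log^+|f^k(z)|_v\geq 0\]
exist, that $G_{f,v}\circ f=dG_{f,v}$ and $G_{f^n,v}=G_{f,v}$, and that
\[\hat h_f(z)=\lim_{k\to\infty}d^{-k}h(f^k(z))=\sum_v n_vG_{f,v}(z)\qquad(z\in K).\]
We set
\[H(f)=\sum_v n_v\max_{f'(c)=0}G_{f,v}(c),\]
which does not change when $K$ is enlarged. By~\eqref{eq:degree} with $\deg(g)=1$, escape rates are preserved by affine changes of coordinate, and hence so are $\hat h_f$ and $H(f)$.

For $D\geq 2$ and $\ba=(a_1,\ldots,a_{D-1})$, let
\[F_\ba(z)=D\int_0^z(t-a_1)\cdots(t-a_{D-1})\,dt.\]
This is the unique monic polynomial which fixes $0$ and has critical points $a_1,\ldots,a_{D-1}$, listed with multiplicity. The first lemma, and its proof, are essentially those of~\cite[Lemmas~7 and~8]{pcfpoly}.

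\begin{Lemma}\label{lem:escape}
For all $\ba\in\Qbar^{D-1}$ we have $h(\ba)\leq H(F_\ba)+O_D(1)$.
\end{Lemma}

\begin{proof}
Write $F=F_\ba$. The critical values $F(a_i)$ are forms of degree $D$ in $\QQ[\ba]$, and they vanish simultaneously only at $\ba=0$. Indeed, if $F$ has $m$ distinct roots, then these account for exactly $D-m$ critical points, with multiplicity. If all $D-1$ critical points are roots, then $m=1$ and $F=z^D$.

By the Nullstellensatz, there are thus an integer $e\geq D$ and forms $Q_{ij}\in\QQ[\ba]$ of degree $e-D$ such that $a_j^e=\sum_iQ_{ij}(\ba)F(a_i)$ for every $j$. Also, $F(z)-z^D$ is a form of degree $D$ in $\QQ[z,\ba]$ with no $z^D$ term. Writing $R=\|\ba\|_v$, the triangle inequality (ultrametric at finite places) turns these two facts into
\begin{align}
\max_i|F(a_i)|_v&\geq\kappa_v^{-1}R^D,\label{eq:value}\\
|F(z)|_v&\geq\kappa_v^{-1}|z|_v^D\qquad\text{whenever }|z|_v>\kappa_vR.\label{eq:growth}
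\end{align}
Here $\kappa_v\geq 1$ depends only on $D$ and the place of $\QQ$ below $v$. We may take $\kappa_v=1$ at each finite place where the coefficients of these finitely many forms are integral, and so $\sum_vn_v\log\kappa_v=O_D(1)$. It is now enough to show that
\begin{equation}\label{eq:local}
\log^+R\leq\max_iG_{F,v}(a_i)+2\log\kappa_v.
\end{equation}

This is clear if $R\leq\kappa_v^2$. Otherwise, choose $i$ attaining the maximum in~\eqref{eq:value}. Then
\[|F^k(a_i)|_v\geq\kappa_v(R/\kappa_v)^{D^k}>\kappa_vR\qquad\text{for all }k\geq 1,\]
by induction: the case $k=1$ follows from~\eqref{eq:value}, and the inductive step from~\eqref{eq:growth}. Hence $G_{F,v}(a_i)\geq\log(R/\kappa_v)$, which gives~\eqref{eq:local}.
\end{proof}

Following~\cite{bd,pern}, we define \emph{dependence} under $f$ to be the smallest equivalence relation $\sim$ on $\Qbar$ such that $x\sim y$ whenever
\begin{equation}\label{eq:dep}
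f^r(x)=g(f^s(y))
\end{equation}
for some $r,s\geq 0$ and some non-constant $g\in\Qbar[z]$ commuting with an iterate $f^k$, $k\geq 1$. Points with $x\not\sim y$ are \emph{independent}. The next observation comes from~\cite[Lemma~6]{pern}.

\begin{Lemma}\label{lem:dep}
If $x,y\in K$ are dependent and $\hat h_f(x)\leq\hat h_f(y)$, then $G_{f,v}(x)\leq G_{f,v}(y)$ for every $v$.
\end{Lemma}

\begin{proof}
Suppose that $g$ commutes with $f^k$. Taking $w=f^{kj}(z)$ in~\eqref{eq:degree}, dividing by $d^{kj}$, and letting $j\to\infty$ gives $G_{f,v}\circ g=\deg(g)G_{f,v}$. So~\eqref{eq:dep} implies $G_{f,v}(x)=d^{s-r}\deg(g)G_{f,v}(y)$. Chaining such relations, for any $x\sim y$ we find a single $\rho>0$ with $G_{f,v}(x)=\rho G_{f,v}(y)$ for all $v$, and so $\hat h_f(x)=\rho\hat h_f(y)$. By hypothesis, either $\rho\leq 1$, or else $\hat h_f(y)=0$ and all of these escape rates vanish.
\end{proof}

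\section{The proof of Theorem~\ref{th:main}}\label{sec:global}

We use two basic properties of the Weil height. The first is that
\begin{equation}\label{eq:ratio}
h(a_i/a_j)=h([a_i:a_j])\leq h(\ba)\qquad(a_j\neq 0).
\end{equation}
The second, which is the triangle inequality summed over all places, is that a fixed polynomial $\Phi\in\QQ[x_1,\ldots,x_m]$ satisfies
\begin{equation}\label{eq:trivial}
h(\Phi(x_1,\ldots,x_m))\leq\sum_{i=1}^m\deg_{x_i}(\Phi)\,h(x_i)+O_\Phi(1)
\end{equation}
on $\Qbar^m$.

\begin{Lemma}\label{lem:rescale}
If $\ba\in\Qbar^{D-1}$ and $F_\ba'(0)=\lambda\neq 0$, then every critical point $c$ of $F_\ba$ satisfies
\[(D-1)\hat h_{F_\ba}(c)\leq(D-2)h(\ba)+h(\lambda)+O_D(1).\]
\end{Lemma}

\begin{proof}
We may take $c=a_1$. Since $\lambda\neq 0$, no $a_i$ is zero and $F_\ba'(z)=\lambda\prod_i(1-z/a_i)$. Put $u_i=a_1/a_i$, and consider the conjugate
\[g(z)=\frac{F_\ba(a_1z)}{a_1}=\lambda\int_0^z(1-t)\prod_{i=2}^{D-1}(1-u_it)\,dt.\]
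The right-hand side is a polynomial over $\QQ$, depending only on $D$, of degree $D$ in $z$ and degree $1$ in each of $\lambda,u_2,\ldots,u_{D-1}$. By~\eqref{eq:trivial}, for all $z\in\Qbar$,
\[h(g(z))\leq Dh(z)+E,\qquad\text{where}\quad E=h(\lambda)+\sum_{i=2}^{D-1}h(u_i)+O_D(1).\]
As $h(1)=0$, induction gives $h(g^k(1))\leq E(D^k-1)/(D-1)$, and therefore
\begin{equation}\label{eq:refined}
(D-1)\hat h_{F_\ba}(a_1)=(D-1)\hat h_g(1)\leq E.
\end{equation}
Each of the $D-2$ terms $h(u_i)$ is at most $h(\ba)$, by~\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ineq}]
Choose a coordinate in which $f$ is monic and the periodic point is $0$. With $D=d^n$, we then have $f^n=F_\ba$ for some $\ba\in\Qbar^{D-1}$, and $F_\ba'(0)=\lambda$. By the chain rule, $c_1$ is one of the $a_i$, and each $a_i$ is sent to a critical point $c$ of $f$ by some $f^j$ with $j\geq 0$. Since $G_{f^n,v}(a_i)=d^{-j}G_{f,v}(c)$, we have $H(f^n)\leq H(f)$. Lemma~\ref{lem:escape} gives $h(\ba)\leq H(f)+O_D(1)$, and as $\hat h_{f^n}=\hat h_f$, Lemma~\ref{lem:rescale} gives
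\begin{equation}\label{eq:upper}
(D-1)\hat h_f(c_1)\leq(D-2)H(f)+h(\lambda)+C,
\end{equation}
with $C\geq 0$ depending only on $D$.

On the other hand, by Lemma~\ref{lem:dep} and the choice of $c_1$, at every place we have
\[\max_{f'(c)=0}G_{f,v}(c)\leq G_{f,v}(c_1)+\sum_{c\not\sim c_1}G_{f,v}(c).\]
Summing with the weights $n_v$ yields
\begin{equation}\label{eq:lower}
H(f)\leq\hat h_f(c_1)+\sum_{c\not\sim c_1}\hat h_f(c).
\end{equation}
Multiply~\eqref{eq:lower} by $D-1$, apply~\eqref{eq:upper}, and subtract $(D-2)H(f)$ from both sides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Up to a bounded function, $h_{\polym{d}}$ is a positive multiple of the height induced by an embedding $\polym{d}\to\PP^N$. Composing this embedding with $\ba\mapsto F_\ba$ gives a morphism $\AA^{d-1}\to\PP^N$. Any such morphism is defined by polynomials with no common zero, so the triangle inequality gives $h_{\polym{d}}(F_\ba)\leq\alpha h(\ba)+O(1)$ for some $\alpha>0$. Every polynomial of degree $d$ is conjugate to some $F_\ba$, and so Lemma~\ref{lem:escape} provides a constant $\beta\geq 0$ with
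\[h_{\polym{d}}(f)\leq\alpha H(f)+\beta\qquad\text{for all }f\in\polym{d}.\]

Set $A=2\alpha$, $B=2(\alpha C+\beta)$, and $\epsilon=1/(2\alpha d^{n+1})$. For $f$ and $c_1$ as in Theorem~\ref{th:ineq}, we obtain
\[h_{\polym{d}}(f)\leq\tfrac12\bigl(Ah(\lambda)+B\bigr)+\alpha d^n\sum_{c\not\sim c_1}\hat h_f(c).\]
If $h_{\polym{d}}(f)>Ah(\lambda)+B$, it follows that
\[\sum_{c\not\sim c_1}\hat h_f(c)>d\epsilon\,h_{\polym{d}}(f)>0.\]
The sum is thus non-empty, and it has fewer than $d$ terms. Hence some critical point $c_2\not\sim c_1$ satisfies $\hat h_f(c_1)\geq\hat h_f(c_2)>\epsilon h_{\polym{d}}(f)$.
\end{proof}

\begin{Remark}
Our constant $A$ does not depend on $n$. In the proof of~\cite[Lemma~8]{pern}, the number $(f^n)'(P)$ is written as $\lambda^n$ rather than $\lambda$. With that convention, Theorem~\ref{th:main} holds with $nA$ in place of $A$.
\end{Remark}

\begin{Remark}
For $n=1$ and $d\geq 3$, the coefficient $d-1$ in Theorem~\ref{th:ineq} is optimal. Take $f=F_\ba$ with $\ba=(t^{-1},\ldots,t^{-1},t^{d-2})$, so that $\lambda=(-1)^{d-1}d$ and $h(\ba)=(d-1)h(t)$. Lemma~\ref{lem:escape} gives $H(f)\geq(d-1)h(t)-O_d(1)$, while~\eqref{eq:refined} gives $\hat h_f(t^{-1})\leq h(t)+O_d(1)$. There are at most two distinct critical points, so the sum in Theorem~\ref{th:ineq} is at most $h(t)+O_d(1)$. Now let $h(t)\to\infty$.
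\end{Remark}

\end{document}
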